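\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The square function estimate for the cone]
{A biorthogonality approach to the square function estimate for the cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a two-page proof of the $L^4$ square function estimate for the cone in
$\mathbb R^3$. It yields the sharp exponent of Guth, Wang and Zhang, and hence
J.~Lee's exponent $1/16$. The proof rests on Plancherel's theorem and one
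geometric fact: on a slice of the cone of height $1/K$, the differences of
separated sectors at most $K$ steps apart have bounded overlap.
\end{abstract}

\maketitle

\section{Introduction}

For $0<\delta<1$, let $\Gamma_\delta$ consist of the points
$(\xi,\tau)\in\mathbb R^2\times\mathbb R$ at distance at most $\delta$ from the
cone $\Gamma=\{|\xi|=\tau\in[1,2]\}$. Cut the unit circle into arcs $\theta$ of
length comparable to $\delta^{1/2}$, and let $\Theta$ be the sector of
$\Gamma_\delta$ lying over $\theta$, that is, the part where
$\xi/|\xi|\in\theta$. A smooth partition of unity splits any $f$ with
$\supp\hat f\subset\Gamma_\delta$ as $f=\sum_\Theta f_\Theta$, where
$\hat f_\Theta$ is supported in the part of $\Gamma_\delta$ over an arc
$\theta^*\supset\theta$ of length at most $C_0\delta^{1/2}$. Here $C_0\ge2$ is
fixed, and no other property of the splitting will matter. Put
\[
S_\delta f=\Big(\sum_\Theta|f_\Theta|^2\Big)^{1/2}.
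\]
As in \cite{Lee}, $\mathcal{SQ}(p\to p;\alpha)$ stands for the assertion that
$\|f\|_p\le C_\epsilon\delta^{-\alpha-\epsilon}\|S_\delta f\|_p$ for every
$\epsilon>0$, uniformly in $\delta$ and $f$.

At the critical exponent $p=4$, the first result was $\alpha=1/8$, due to
Mockenhaupt \cite{M}. Bourgain \cite{B} went below this value. Bilinear
restriction estimates then gave $5/44$ \cite{TV,W}, and decoupling gave $3/32$
\cite{GS,BD}. J.~Lee \cite[Theorem~1.1]{Lee} reached
$\mathcal{SQ}(4\to4;1/16)$ by combining the trilinear reduction of S.~Lee and
Vargas \cite{LV}, multilinear restriction \cite{BCT}, $\ell^2$ decoupling
\cite{BD} and Lorentz rescaling.

The sharp exponent $\alpha=0$ is due to Guth, Wang and Zhang \cite{GWZ}. They
proved a stronger wave envelope estimate by a two-scale induction, using a
Kakeya-type inequality for planks; see also \cite{GM}. The simplest earlier
proof that we know is the recent one of Cushman, Demeter and Wu \cite{CDW}.
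They show by determinants that two of the three pairings of four separated
sectors are orthogonal. An exact quartic identity then controls
$\im\sum_{j<k}f_j\overline{f_k}$, where the $f_j$ are the pieces of $f$ in
angular order. The real part is recovered by modulating the $f_j$ and
integrating against a truncated Hilbert kernel, and the proof closes with a
bootstrap on the best constant or with a further dyadic decomposition. We give
a more direct proof of the following form of the estimate.

\begin{thm}\label{thm:main}
There is a constant $C$ such that
\[
\|f\|_4\le C^m\delta^{-1/(2m)}\|S_\delta f\|_4
\]
for all integers $m\ge1$, all $0<\delta<1$ and all $f$ with
$\supp\hat f\subset\Gamma_\delta$. In particular $\mathcal{SQ}(4\to4;0)$ holds.
\end{thm}

The case $m=8$ is Lee's theorem, without the factor $\delta^{-\epsilon}$. The
best choice of $m$ gives a loss of $\exp(O(\sqrt{\log(2/\delta)}))$. This is
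weaker than the optimal loss $(\log(2/\delta))^{1/4}$ found in \cite{CDW}; our
contribution is the proof.

Our approach is to apply the biorthogonality argument of Fefferman \cite{F} and
C\'ordoba \cite{C} $m$ times. We cut the cone into horizontal slices of height
about $1/K$, which costs a factor $K$ once. On a slice, merging the sectors in
groups of $K$ increases the $L^4$ norm of the square function by at most a
constant factor, independent of $K$. If $K$ is about $\delta^{-1/(2m)}$, then
$m$ mergers reassemble the function. No restriction, decoupling or Kakeya
estimate is used, and there are no wave packets and no rescaling. The quartic
identity, the modulations and the Hilbert kernel of \cite{CDW} are not needed
either.

Several of the ingredients have a history. Mockenhaupt, Seeger and Sogge
\cite{MSS} used slices of height $\delta^{1/2}$ together with an overlap count,
which corresponds to $m=1$. The device of shortening the cone once and then
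passing through many angular scales appears in \cite{BD,GWZ} and is related to
the iteration of Pramanik and Seeger \cite{PS}. Comparing square functions at
consecutive scales is a feature of the high--low method \cite{GMW}. Ordered
differences of sectors, and the values of the Lorentz form on them, are used in
\cite[Section~3]{CDW}. What we have not found in earlier work is the overlap
bound of Lemma~\ref{lem:overlap}, which applies to all the groups at once, and
its consequence, Proposition~\ref{prop:merge}.

Theorem~\ref{thm:main} has the usual consequences for the wave equation, known
since \cite{GWZ}. We record one of them, writing $L^p_\alpha$ for the Sobolev
space of order $\alpha$.

\begin{cor}\label{cor}
If $4\le q<\infty$, $\frac1p+\frac3q=1$ and $\alpha>\frac1p-\frac3q+\frac12$,
then
\[
\big\|e^{it\sqrt{-\Delta}}u\big\|_{L^q(\mathbb R^2\times[1,2])}
\le C_{q,\alpha}\|u\|_{L^p_\alpha(\mathbb R^2)}.
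\]
\end{cor}

Indeed, $\mathcal{SQ}(4\to4;0)$ implies the case $p=q=4$, $\alpha>0$ by the
argument of \cite{MSS}; see \cite[Proposition~6.2]{TV} and
\cite[Section~2]{GWZ}. The other cases follow by interpolating, at each dyadic
frequency $N$, with the dispersive $L^1\to L^\infty$ bound $O(N^{3/2})$. The
choice $q=30/7$ gives the estimate $L^{10/3}_{1/10+\epsilon}\to L^{30/7}$
proved in \cite[Section~5]{Lee}. We make no claim when
$\alpha=\frac1p-\frac3q+\frac12$.

Below, $A\lesssim B$ and $A=O(B)$ mean $|A|\le CB$, and $A\sim B$ means
$A\lesssim B\lesssim A$. Constants depend only on $C_0$ and on the constants in
$|\theta|\sim\delta^{1/2}$. In particular they do not depend on $\delta$, $m$,
or the parameters $K$ and $s$ introduced next.

\section{Reduction to a thin slice}

In this section we split $f$ into pieces whose frequencies have nearly constant
height. Assume that $\delta\le1/4$ and identify $\mathbb R^2$ with $\mathbb C$.
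Every point of $\Gamma_\delta$ then has the form
\begin{equation}\label{eq:polar}
(re^{i\varphi},\tau),\qquad r\sim\tau\sim1,\quad |r-\tau|\le2\delta.
\end{equation}

Let $K$ be a positive integer. A \emph{slice} is a set
$\Sigma=\{(\xi,\tau)\in\Gamma_\delta:\tau\in I\}$, where $I$ is a closed
interval of length $2/K$. For $0<s\le1$ and integers $0\le j<2\pi/s$, put
\[
\Sigma_j(s)=\{(re^{i\varphi},\tau)\in\Sigma:\ js\le\varphi\le(j+2)s\}.
\]
An \emph{$s$-family} on $\Sigma$ is a sequence
$\mathbf f=(f_j)_{0\le j<2\pi/s}$ in $L^4(\mathbb R^3)$ with
$\supp\hat f_j\subset\Sigma_j(s)$. Its square function is
$S\mathbf f=(\sum_j|f_j|^2)^{1/2}$.

\begin{lem}\label{lem:slice}
Let $s=C_0\delta^{1/2}\le1$. Suppose that $\supp\hat f\subset\Gamma_\delta$ and
$S_\delta f\in L^4$. Then there are $O(K)$ $s$-families
$\mathbf f^n=(f^n_j)_j$, each on its own slice, such that
\[
f=\sum_n\sum_jf^n_j\qquad\text{and}\qquad
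\|S\mathbf f^n\|_4\lesssim\|S_\delta f\|_4 .
\]
\end{lem}

\begin{proof}
Assign to each $\Theta$ an integer $0\le j<2\pi/s$ such that the arc $\theta^*$
lies in $\{e^{i\varphi}:js\le\varphi\le(j+2)s\}$, and let $f_j$ be the sum of
the $f_\Theta$ assigned to $j$. Each such sum has $O(1)$ terms, so
$\sum_j|f_j|^2\lesssim(S_\delta f)^2$.

Fix a smooth $\chi$ supported in $[-1,1]$ with
$\sum_{n\in\mathbb Z}\chi(\tau-n)=1$, and define $f_j^n$ by
$\widehat{f^n_j}(\xi,\tau)=\chi(K\tau-n)\hat f_j(\xi,\tau)$. Only $O(K)$ values
of $n$ contribute. The map $f_j\mapsto f_j^n$ is convolution in the last
variable with a kernel that does not depend on $j$ and has $L^1$ norm
$\|\check\chi\|_1$. Minkowski's inequality in $L^4(\ell^2)$ gives the bound for
$S\mathbf f^n$.
\end{proof}

\section{Differences of sectors}

In this section we show that, on a slice, sectors can be merged $K$ at a time
at bounded cost. Fix a slice $\Sigma$ and a number $s$ with
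\begin{equation}\label{eq:range}
\delta^{1/2}\le s\le 1/K.
\end{equation}

\begin{lem}\label{lem:overlap}
Each point of $\mathbb R^3$ belongs to $\Sigma_j(s)-\Sigma_k(s)$ for only
$O(1)$ pairs $(j,k)$ with $3\le j-k<K$.
\end{lem}

\begin{proof}
We may assume that $\Sigma$ is nonempty. Let $\rho\sim1$ be the height of one
of its points. Given $(w,h)\in\mathbb C\times\mathbb R$, define
\[
g(t)=\re(we^{-it})-h-\frac{|w|^2-h^2}{2\rho}.
\]
Consider any representation
\[
(w,h)=(re^{i\varphi},\tau)-(r'e^{i\psi},\tau')
\]
by points of $\Sigma_j(s)$ and $\Sigma_k(s)$ with $3\le j-k<K$. The angle
$\gamma=\varphi-\psi$ satisfies $s\le\gamma\le2Ks\le2$. We have
$we^{-i\varphi}=r-r'e^{-i\gamma}$, and $h=r-r'+O(\delta)$ by \eqref{eq:polar}.
Hence
\begin{align*}
\re(we^{-i\varphi})-h&=r'(1-\cos\gamma)+O(\delta),\\
|w|^2-h^2&=2rr'(1-\cos\gamma)+O(\delta).
\end{align*}
Since $|r-\rho|\le2/K+2\delta$ and $\delta\le s^2\le s\gamma$, it follows that
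\[
g(\varphi)=r'\Big(1-\frac r\rho\Big)(1-\cos\gamma)+O(\delta)
=O\Big(\frac{\gamma^2}K+\delta\Big)=O(s\gamma).
\]
On the other hand $g'(\varphi)=\im(we^{-i\varphi})=r'\sin\gamma\sim\gamma$.
Thus
\begin{equation}\label{eq:newton}
g'(\varphi)>0\qquad\text{and}\qquad|g(\varphi)|\lesssim s\,|g'(\varphi)|.
\end{equation}

Let $\varphi_1,\varphi_2$ be the values of $\varphi$ in two such
representations of $(w,h)$. As $g$ has the form $a\cos(t-t_0)+b$, the
sum-to-product formulas give
\[
\big(g'(\varphi_1)+g'(\varphi_2)\big)\sin\frac{\varphi_1-\varphi_2}2
=\big(g(\varphi_1)-g(\varphi_2)\big)\cos\frac{\varphi_1-\varphi_2}2 .
\]
The two derivatives have the same sign, so \eqref{eq:newton} yields
\[
|e^{i\varphi_1}-e^{i\varphi_2}|
=2\Big|\sin\frac{\varphi_1-\varphi_2}2\Big|\lesssim s.
\]
This leaves $O(1)$ choices for $j$. Now apply the same argument to $(-w,-h)$,
with the two points interchanged. The only change is that the derivative in
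\eqref{eq:newton} is negative for every representation. So there are $O(1)$
choices for $k$ as well.
\end{proof}

\begin{prop}\label{prop:merge}
Assume \eqref{eq:range}. Let $\mathbf f=(f_j)$ be an $s$-family on $\Sigma$,
and put $F_l=\sum_{j:\lfloor j/K\rfloor=l}f_j$. Then $\mathbf F=(F_l)$ is a
$Ks$-family on $\Sigma$, and
\[
\|S\mathbf F\|_4\le C_1\|S\mathbf f\|_4
\]
with an absolute constant $C_1$.
\end{prop}

\begin{proof}
If $\lfloor j/K\rfloor=l$ then $\Sigma_j(s)\subset\Sigma_l(Ks)$, which proves
the first claim. Next, $(S\mathbf F)^2$ is the sum of $f_j\overline{f_k}$ over
the pairs with $\lfloor j/K\rfloor=\lfloor k/K\rfloor$. Let $\mathcal P$ be the
set of those pairs that also have $j-k\ge3$. Using
$2|f_jf_k|\le|f_j|^2+|f_k|^2$ when $|j-k|\le2$, we obtain
\begin{equation}\label{eq:split}
(S\mathbf F)^2\le5(S\mathbf f)^2
+2\Big|\sum_{(j,k)\in\mathcal P}f_j\overline{f_k}\Big|.
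\end{equation}
The function $f_j\overline{f_k}\in L^2$ has Fourier support in
$\Sigma_j(s)-\Sigma_k(s)$, and $3\le j-k<K$ on $\mathcal P$. By Plancherel's
theorem, Lemma~\ref{lem:overlap} and the Cauchy--Schwarz inequality,
\[
\Big\|\sum_{(j,k)\in\mathcal P}f_j\overline{f_k}\Big\|_2^2
\lesssim\sum_{j,k}\int|f_j|^2|f_k|^2=\|S\mathbf f\|_4^4 .
\]
It remains to take $L^2$ norms in \eqref{eq:split}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:overlap} fails on the whole cone. The points
$(re^{\pm i\varphi},r)$ with $r\sin\varphi=Ks/4$ have a difference independent
of $r$, and they pass through $\sim K$ sectors as $r$ runs over $[1,2]$.
Without slicing, the argument would therefore lose a power of $K$ at every
merger.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

We now iterate Proposition~\ref{prop:merge}. We may assume that
$S_\delta f\in L^4$. Put $s=C_0\delta^{1/2}$. If $s>1$, there are $O(1)$
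sectors and the Cauchy--Schwarz inequality suffices. Otherwise $\delta\le1/4$,
and we set $K=\lfloor s^{-1/m}\rfloor$, so that
\[
1\le K\le\delta^{-1/(2m)}\qquad\text{and}\qquad2^{-m}\le K^ms\le1.
\]

Let $\mathbf f^n$ be one of the families given by Lemma~\ref{lem:slice}. Each
of the widths $s,Ks,\dots,K^{m-1}s$ satisfies \eqref{eq:range}, so we may apply
Proposition~\ref{prop:merge} $m$ times. The result is a $K^ms$-family
$\mathbf G$ with the same sum as $\mathbf f^n$ and with
$\|S\mathbf G\|_4\le C_1^m\|S\mathbf f^n\|_4$. Since $\mathbf G$ has $O(2^m)$
members, the Cauchy--Schwarz inequality gives
\[
\Big\|\sum_jf^n_j\Big\|_4\lesssim2^{m/2}\|S\mathbf G\|_4
\lesssim(\sqrt2\,C_1)^m\|S_\delta f\|_4 .
\]
Summing over the $O(K)$ values of $n$, we conclude that
\[
\|f\|_4\lesssim K(\sqrt2\,C_1)^m\|S_\delta f\|_4
\le(\sqrt2\,C_1)^m\delta^{-1/(2m)}\|S_\delta f\|_4 .
\]
This is the stated inequality. Choosing $m\ge1/(2\epsilon)$ gives
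$\mathcal{SQ}(4\to4;0)$. \qed

\end{document}
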